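\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
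\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Surface states of ergodic layers]
{Surface states of ergodic layers in an open medium: a Rellich-type theorem
and the continuity of the density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a second-order elliptic operator whose coefficients are ergodic
along a layer $\R^d\times(-1,0)$ and constant outside it. The layer either
rests on a wall or separates two homogeneous media. Assuming unique
continuation, we prove that a prescribed non-threshold energy is almost surely
not an eigenvalue, and hence that the integrated density of surface states is
continuous below the bulk spectrum. The dimension is arbitrary, the leading
coefficients may vary, and no independence or regularity is asked of the law.
One case is left open, that of a layer without mirror symmetry whose two outer
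media have the same imaginary wavenumber. For a half-space we also obtain a
uniform continuity theorem for all bounded surface potentials, and almost sure
uniqueness at each frequency for scattering by an ergodic rough surface. The
proof continues the von Neumann dimension of the eigenspace around the branch
points of the exterior Dirichlet-to-Neumann symbol.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Aim}

An ergodic operator has a prescribed energy as an eigenvalue with probability
zero or one, and the second alternative is a jump of its integrated density of
states. For Schr\"odinger operators on $\Z^d$ there are no jumps
\cite{CS,DS}. The continuum question is Problem~14 of Simon's list
\cite{Simon}. Bourgain and Klein \cite{BK} answered it for bounded potentials
in dimensions at most three.

This paper treats the same question for waves guided by a surface. Write
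$(x,y)\in\R^d\times\R$, and let
\begin{equation}\label{eq:H}
  H_\omega=\rho_\omega^{-1}
  \bigl(-\nabla\cdot A_\omega\nabla+V_\omega\bigr)
\end{equation}
have coefficients which are ergodic in $x$ inside the layer
$S=\R^d\times(-1,0)$. Above $S$ the medium is homogeneous. Below $S$ there is
a Dirichlet or Robin wall, or a second homogeneous medium. Random and
quasi-periodic surface potentials, incommensurate bilayers on a substrate,
variable impedances and rough surfaces are all of this form.

The outer media have spectrum $[E_*,\infty)$, and the states below $E_*$ are
bound to the layer. Their number per unit area is the integrated density of
surface states
\begin{equation}\label{eq:N}
  N(E)=\mathbb{E}\,\tr\bigl(\chi\,1_{(-\infty,E]}(H_\omega)\,\chi\bigr),
  \qquad E<E_*,
\end{equation}
where $\chi$ is the indicator of $\{x\in[0,1)^d\}$. The notion goes back to
Englisch, Kirsch, Schr\"oder and Simon \cite{EKSS}. Our aim is to answer three
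questions without restricting the dimension or the law of the coefficients.
\begin{enumerate}
\item[(Q1)] Can the layer trap a wave at a prescribed energy with positive
probability?
\item[(Q2)] Is $N$ continuous?
\item[(Q3)] Does a continuity statement survive when the layer is not ergodic?
\end{enumerate}
For all but countably many energies the answer to (Q1) is negative, simply
because a finite measure has at most countably many atoms. The difficulty, here
as in the bulk problem, is to treat a given energy.

\subsection{Main Results}

The hypotheses are collected in Assumption~\ref{ass}. They allow any
$d\ge1$ and any bounded measurable, uniformly elliptic coefficients. We label
the outer half-spaces by $\sigma=\pm$, the lower one being absent when there is
a wall. In each of them the equation $H_\omega u=Eu$ reads
$-\Delta u=\lambda_\sigma u$, with $\lambda_\sigma$ an increasing affine
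function of $E$. We call $E$ \emph{regular} if no $\lambda_\sigma$ vanishes and
we are not in the case $\lambda_+=\lambda_-<0$. With a wall, every $E\ne E_*$
is regular. With two media for which the functions $\lambda_\pm$ are not
identical, at most three energies are not regular.

We say that \emph{condition \textup{(U)}} holds if an eigenfunction of
$H_\omega$ cannot vanish on an outer half-space. It holds whenever $A_\omega$
is Lipschitz \cite{GL}, and in particular for every Schr\"odinger operator.

\begin{mainthm}[Rellich-type theorem; Theorem~\ref{thm:rellich}]\label{m:1}
Let $E$ be regular. Almost surely, every $u\in\ker(H_\omega-E)$ vanishes on
each outer half-space for which $\lambda_\sigma$ is maximal. Under
\textup{(U)}, $E$ is almost surely not an eigenvalue of $H_\omega$.
\end{mainthm}

\begin{mainthm}[Continuity of the density of surface states;
Theorem~\ref{thm:ids}]\label{m:2}
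Assume \textup{(U)}. Then $N$ is finite on $(-\infty,E_*)$ and continuous at
every regular energy there. It is continuous on all of $(-\infty,E_*)$ if the
layer rests on a wall, and also if the medium is symmetric about the middle
plane of the layer.
\end{mainthm}

These theorems answer (Q1) and (Q2). Condition (U) cannot be omitted when
$d\ge2$, since non-Lipschitz coefficients admit compactly supported
eigenfunctions \cite{Filonov}.

For (Q3), let $H_V=-\Delta+V$ on $\{y>-1\}$, with the Dirichlet or the Neumann
condition. Let $\mathcal{W}_M$ be the set of real potentials supported in
$\overline S$ with $|V|\le M$, and let $\chi_L$ be the indicator of
$\{x\in[0,L)^d\}$, $L\in\mathbb{N}$.

\begin{mainthm}[Arbitrary surface potentials; \S\ref{ss:det}]\label{m:3}
For every $d\ge1$, every $M>0$ and every compact $J\subset(-\infty,0)$,
\[
  \lim_{\eps\downarrow0}\ \limsup_{L\to\infty}\
  \sup_{V\in\mathcal{W}_M}\ \sup_{E\in J}\
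  L^{-d}\tr\bigl(\chi_L\,1_{[E-\eps,E+\eps]}(H_V)\,\chi_L\bigr)=0 .
\]
\end{mainthm}

\subsection{Method}

Each outer half-space is replaced by a boundary condition on $S$, with symbol
$\kappa_\sigma(\xi)=(|\xi|^2-\lambda_\sigma)^{1/2}$. The solutions of the
resulting problem form a space $K$ of finite dimension per unit area.

\subsubsection*{Continuation of the dimension}
Conjugation by $e^{iz\,e\cdot x}$, with $e$ a unit vector and $z$ real, does
not change this dimension. An identity theorem shows that the dimension cannot
drop for complex $z$ either (Lemma~\ref{lem:identity}). The symbols
$\kappa_\sigma(\xi+ze)$ have branch points, but along a suitable path these
affect only a null set of frequencies. Removing a neighbourhood of that set
costs arbitrarily little dimension. We may therefore go around the branch
points and come back to the real axis (Proposition~\ref{prop:transport}).

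\subsubsection*{The two energy ranges}
Above $E_*$ the traces of the elements of $K$ contain no propagating
frequencies. The continuation translates this ball of missing frequencies until
it has covered $\R^d$. Below $E_*$ nothing propagates, and we use a closed loop
instead. It reverses the sign of $\kappa_+$ on a small cylinder of frequencies
and changes nothing else. By ergodicity the cylinder can be chosen so that the
traces of $K$, if they are not zero, almost fill it. Green's identity then
shows that the reversal lowers the dimension, which is impossible.

\subsection{Novelty and Relation to Earlier Work}

\subsubsection*{The density of surface states}
Kostrykin and Schrader \cite{KS} proved, for alloy-type potentials, that the
integrated density of surface states is a locally integrable function on the
whole line, and they left its further regularity open. Localization and
Lifshits tails for independent couplings are studied in \cite{KW}. See
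\cite{KM} for a survey. We know of no earlier continuity theorem for general
ergodic surface models in the continuum. Main Theorem~\ref{m:3} is modelled on
the deterministic bounds of \cite{BK}. Those bounds rest on quantitative unique
continuation, which is the source of their restriction on the dimension. No
such estimate is used here.

\subsubsection*{Periodic layers and rough surfaces}
Complex quasi-momenta were introduced by Thomas \cite{Thomas}. For periodic
potentials which decay away from a subspace, eigenvalues were excluded by
Filonov and Klopp \cite{FK}. A recent treatment through Dirichlet-to-Neumann
maps is \cite{BDKMY}. These works use the Bloch decomposition and the analytic
Fredholm theorem, neither of which is available for a general ergodic layer.
That a trapped wave has no propagating components, and that analyticity can
spread this vanishing, is the mechanism described by Hazard \cite{Hazard} for
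locally perturbed open waveguides. There the analyticity comes from the compact
support of the perturbation.

Uniqueness for unbounded rough surfaces and layers is known under geometric,
monotonicity or absorption hypotheses \cite{CZ,CM,BR}, which yield it for each
individual surface. Corollary~\ref{cor:rough} needs none of these hypotheses,
and yields it almost surely.

\subsubsection*{The tools}
The trace per unit volume is standard \cite{LPV}. The proof of
Lemma~\ref{lem:identity} uses the subharmonicity of the logarithm of the
Fuglede--Kadison determinant, which is due to Brown \cite{Brown}. For matrices
over group rings, the invariance of von Neumann dimensions under non-unitary
twisting is studied by L\"uck \cite{Lueck}. What we believe to be new is the
continuation of a dimension around a continuum of branch points, and the
dimension count to which it leads.

\subsection{Equal Outer Media and Open Problems}

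We do not settle the case $\lambda_+=\lambda_-<0$ without mirror symmetry. It
includes a non-symmetric surface potential in free space at negative energy
(Problem~\ref{prob}). The thresholds are not treated, and the modulus of
continuity in Main Theorem~\ref{m:3} is not explicit. Above $E_*$ we exclude
eigenvalues, but say nothing about the regularity of the signed surface density
of \cite{EKSS,KS}. Finally, the proof needs a homogeneous half-space, so it
does not apply to the bulk problem of \cite{Simon}.

\subsection{Organization of the Paper}

Section~\ref{s:setting} states the hypotheses and reduces the problem to the
layer. Section~\ref{s:cont} contains the continuation argument. Main
Theorem~\ref{m:1} is proved in Section~\ref{s:rellich}, and Main
Theorems~\ref{m:2} and \ref{m:3} in Section~\ref{s:ids}.
Appendix~\ref{app} supplies a continuity property of local traces.

\section{The Layer and the Dimension per Unit Area}\label{s:setting}

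This section introduces the spaces $K(z,b,Z)$ on which the whole proof is
carried out, and records how their dimensions can be compared.

\subsection{The Operator}

The domain $X$ is $\{y>-1\}$ or $\R^{d+1}$. The outer half-spaces are
$X_+=\{y>0\}$ and, in the second case only, $X_-=\{y<-1\}$. The index $\sigma$
always ranges over those which are present. The thickness of $S$ has been set
equal to $1$ for convenience and plays no role.

\begin{assumption}[The ergodic layer]\label{ass}
The group $\Z^d$ acts ergodically by measure-preserving maps $\theta_j$ on a
standard probability space $(\Omega,\mathbb{P})$. The real symmetric matrix
$A_\omega$, the real functions $\rho_\omega,V_\omega$ on $X$ and the real
function $\alpha_\omega$ on $\R^d$ are jointly measurable and satisfy the
following.
\begin{enumerate}
\item[(L1)] Replacing $\omega$ by $\theta_j\omega$ translates each of them by
$j$ in the variable $x$.
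\item[(L2)] They are uniformly bounded, and $A_\omega$ and $\rho_\omega$ have a
uniform positive lower bound.
\item[(L3)] On $X_\sigma$ one has $A_\omega=a_\sigma I$,
$\rho_\omega=\rho_\sigma$ and $V_\omega=V_\sigma$, with non-random constants.
\end{enumerate}
\end{assumption}

The operator \eqref{eq:H} is the self-adjoint operator in
$L^2(X,\rho_\omega)$ defined by the form
\[
  \int_X\bigl(A_\omega\nabla u\cdot\nabla\bar v+V_\omega u\bar v\bigr)
  -\int_{y=-1}\alpha_\omega u\bar v
\]
on $H^1(X)$, or on $H^1_0(X)$ for a Dirichlet wall. We have
\[
  \lambda_\sigma=(E\rho_\sigma-V_\sigma)/a_\sigma,
  \qquad E_*=\min_\sigma V_\sigma/\rho_\sigma .
\]
The subscript $\omega$ is usually omitted.

\subsection{Covariant Operators}

A \emph{covariant operator} on $L^2(\R^d;\ell^2)$ is a weakly measurable,
essentially bounded family $Y_\omega$ with
$Y_{\theta_j\omega}=U_jY_\omega U_j^*$, where $U_j$ is the translation by $j$.
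Families which agree almost surely are identified. The covariant operators form
a von Neumann algebra, on which
\[
  \tau(Y)=\mathbb{E}\tr(\chi Y_\omega\chi),\qquad Y\ge0,
\]
is a faithful normal trace \cite{LPV}. A \emph{covariant subspace} $\cK$ is the
range of a covariant orthogonal projection, and $\dim\cK$ is the trace of that
projection. All dimensions below are meant in this sense.

Each Hilbert space that we use embeds isometrically in $L^2(\R^d;\ell^2)$,
compatibly with the translations. For $H^1(S)$ one takes
$u\mapsto(u,\nabla u)$. Three facts will be used repeatedly.
\begin{enumerate}
\item[(D1)] If $Y$ is covariant, then
$\dim\cK=\dim(\cK\cap\ker Y)+\dim\overline{Y\cK}$.
\item[(D2)] If $\cK'\subset\cK$ and $\dim\cK'=\dim\cK<\infty$, then
$\cK'=\cK$ almost surely.
\item[(D3)] For $B\subset\R^d$ let $P_B=1_B(D)$ be the Fourier projection on
$L^2(\R^d)$. Its range has dimension $m(B):=(2\pi)^{-d}|B|$.
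\end{enumerate}
The first follows from the polar decomposition, the second from faithfulness,
and the third from the integral kernel of $P_B$.

\subsection{Reduction to the Layer}

Fix $E\in\R$ and a unit vector $e\in\R^d$, which we also regard as a vector of
$\R^{d+1}$. Let $\cV$ be $H^1(S)$ or, for a Dirichlet wall, its subspace of
functions vanishing on $\{y=-1\}$. Let
$\gamma_\sigma:\cV\to H^{1/2}(\R^d)$ be the trace on $\partial X_\sigma$.

A \emph{symbol} is a family $b=(b_\sigma)$ of measurable functions on $\R^d$
with $|b_\sigma(\xi)|\le C\langle\xi\rangle$ and $\re b_\sigma\ge-C$. For
$z\in\C$ and $u,v\in\cV$ put
\begin{equation}\label{eq:form}
\begin{aligned}
  \mathfrak{t}_{z,b}[u,v]
  ={}&\int_S\Bigl(A(\nabla u+iz\,u\,e)\cdot(\nabla\bar v-iz\,\bar v\,e)
      +(V-E\rho)u\bar v\Bigr)\\
  &-\int_{y=-1}\alpha u\bar v
   +\sum_\sigma a_\sigma\int_{\R^d}b_\sigma\,\widehat{\gamma_\sigma u}\;
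     \overline{\widehat{\gamma_\sigma v}}\,d\xi .
\end{aligned}
\end{equation}
This bounded form is represented by a covariant operator $T(z,b)$ on $\cV$.
The physical symbol is
\[
  \kappa_\sigma(\xi)=(|\xi|^2-\lambda_\sigma-i0)^{1/2}.
\]
It is positive for $|\xi|^2>\lambda_\sigma$, and it equals
$-i(\lambda_\sigma-|\xi|^2)^{1/2}$ on the possibly empty ball
$O_\sigma=\{|\xi|^2\le\lambda_\sigma\}$.

\begin{definition}[Constrained null spaces]
For a family $Z=(Z_\sigma)$ of bounded measurable subsets of $\R^d$, let
$K(z,b,Z)$ be the kernel of the covariant operator
\[
  Y(z,b,Z)\,u=\bigl(T(z,b)u,\ (P_{Z_\sigma}\gamma_\sigma u)_\sigma\bigr),
  \qquad u\in\cV .
\]
We abbreviate $K=K(0,\kappa,\varnothing)$. This space does not depend on $e$.
\end{definition}

\begin{lemma}[Restriction to the layer]\label{lem:restrict}
\mbox{}
\begin{enumerate}
\item[\textup{(a)}] If $u\in\ker(H-E)$, then $u|_S\in K$. If in addition
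$\gamma_\sigma u=0$, then $u=0$ on $X_\sigma$.
\item[\textup{(b)}] Every $u\in K$ satisfies $P_{O_\sigma}\gamma_\sigma u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $X_+$ the Fourier transform in $x$ solves
$\partial_y^2\hat u=(|\xi|^2-\lambda_+)\hat u$ and is square integrable in $y$
for almost every $\xi$. It therefore vanishes for almost every $\xi\in O_+$,
and $\hat u(\xi,y)=e^{-\kappa_+(\xi)y}\,\widehat{\gamma_+u}(\xi)$. This proves
the second claim. An integration by parts gives, for $v\in H^1(X)$,
\[
  \int_{X_+}(\nabla u\cdot\nabla\bar v-\lambda_+u\bar v)
  =\int_{\R^d}\kappa_+\,\widehat{\gamma_+u}\;
    \overline{\widehat{\gamma_+v}}\,d\xi .
\]
The same holds on $X_-$. Every $v\in\cV$ extends to an element of the form
domain of $H$, so $\mathfrak{t}_{0,\kappa}[u,v]=0$.

(b) Take the imaginary part of $\mathfrak{t}_{0,\kappa}[u,u]=0$. Only the last
sum in \eqref{eq:form} contributes, and $\im\kappa_\sigma\le0$, with strict
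inequality in the interior of $O_\sigma$.
\end{proof}

\begin{lemma}[Finite dimensionality]\label{lem:finite}
For all $z$, $b$ and $Z$ there is $c>0$ such that the spectral projection
$1_{[0,c]}(|Y(z,b,Z)|)$ has finite trace. In particular
$\dim K(z,b,Z)<\infty$.
\end{lemma}

\begin{proof}
On either face of $S$ the squared $L^2$ norm of the trace of $u$ is at most
$\eps\norm{\nabla u}^2+C_\eps\norm{u}^2$. Together with (L2) this gives
\begin{equation}\label{eq:garding}
  \re\mathfrak{t}_{z,b}[u,u]
  \ge 3c\,\norm{u}_{H^1(S)}^2-C\norm{u}_{L^2(S)}^2
\end{equation}
with non-random $c,C>0$. Let $\Pi$ be the spectral projection of the Neumann
Laplacian on $S$ for the interval $[0,C/c]$. Separation of variables and (D3)
show that $\tau(\Pi)<\infty$. If $\Pi u=0$, then
$C\norm{u}^2_{L^2}\le c\norm{\nabla u}^2_{L^2}$, and hence
$\norm{Yu}\ge2c\norm{u}_{H^1}$. Thus $\Pi$ is injective on the range of
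$1_{[0,c]}(|Y|)$, and (D1) applies.
\end{proof}

\begin{lemma}[Two comparison rules]\label{lem:rules}
\mbox{}
\begin{enumerate}
\item[\textup{(a)}] For real $\ell$,
$\dim K(\ell,b(\cdot+\ell e),Z)=\dim K(0,b,Z+\ell e)$.
\item[\textup{(b)}] Suppose that $b'_\sigma=b_\sigma$ almost everywhere outside
$Z_\sigma\cup B_\sigma$ and that $Z'_\sigma\subset Z_\sigma\cup B_\sigma$. Then
\[
  \dim K(z,b',Z')\ge\dim K(z,b,Z)-\sum_\sigma m(B_\sigma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiplication by $e^{i\ell e\cdot x}$ maps the first space onto the
second. By (D1) their dimensions are those of their closures in $L^2(S)$. On
$L^2(S)$ the multiplication is unitary and commutes with $\chi$, so the two
projections have the same trace.

(b) An element of $K(z,b,Z)$ with $P_{B_\sigma}\gamma_\sigma u=0$ for every
$\sigma$ belongs to $K(z,b',Z')$. Now use (D1) and (D3).
\end{proof}

\section{Continuation in the Quasi-Momentum}\label{s:cont}

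We now let $z$ leave the real axis. The operators need not have closed range,
so the usual analytic Fredholm theorem has to be replaced.

\subsection{An Identity Theorem for the Dimension}

\begin{lemma}[Identity theorem]\label{lem:identity}
Let $Y(z)$ be a norm-holomorphic family of covariant operators on a connected
open set $U\subset\C$. Assume that for each $z$ there is $c>0$ with
$\tau(1_{[0,c]}(|Y(z)|))<\infty$. If $\dim\ker Y(z)\ge\delta$ on a line segment
of positive length in $U$, then $\dim\ker Y(z)\ge\delta$ on all of $U$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a projection of finite trace.} Fix $z_0\in U$. Let
$p=1_{[0,c]}(|Y(z_0)|)$ have finite trace, let $p'=1-p$, and let $r$ be the
projection onto the closed range of $Y(z_0)p'$. On a disc $U_0$ about $z_0$ the
operator $rY(z)p'$ is invertible from $\Ran p'$ to $\Ran r$. There we put
\[
  F(z)=Y(z)\bigl(p-(rY(z)p')^{-1}\,rY(z)p\bigr),
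\]
regarded as an operator on $\Ran p$. It is holomorphic, and $p$ maps
$\ker Y(z)$ bijectively onto $\ker F(z)$. The two kernels therefore have the
same dimension.

\emph{Step 2: the local statement.} Suppose that the inequality holds on a
segment $I\subset U_0$ and fails at $z_1\in U_0$. For small $c_1>0$ the
projection $f=1_{(c_1,\infty)}(|F(z_1)|)\le p$ then satisfies
$\tau(p-f)<\delta$. Let $W(z)$ be the restriction of $F(z)$ to $\Ran f$.
Applying (D1) to $p-f$ on $\ker F(z)$, we see that $\dim\ker W(z)>0$ for
$z\in I$.

For $\eps>0$ put $G=\eps+W^*W$ on $\Ran f$ and $g_\eps(z)=\tau(\log G)$. Since
$\tau(f)<\infty$, the function $g_\eps$ is smooth, and
\[
  \partial_{\bar z}\partial_z\,g_\eps
  =\tau\bigl(G^{-1}\,W'^*\,(1-WG^{-1}W^*)\,W'\bigr)\ge0 ,
\]
because $WG^{-1}W^*\le1$. As $\eps\downarrow0$ the $g_\eps$ decrease to a
function $g$ with $g(z_1)\ge2\tau(f)\log c_1$. Hence $g$ is subharmonic and not
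identically $-\infty$. But $g=-\infty$ on $I$, where $W$ has a kernel of
positive dimension. This is impossible, since a segment is not a polar set
\cite[Ch.~3]{Ransford}.

\emph{Step 3: conclusion.} Consider the points near which the inequality holds.
They form an open set, which by Step~2 is nonempty and closed in $U$.
\end{proof}

\subsection{Transport along a Path}

Write $\xi=se+\xi'$ with $\xi'\perp e$, so that $\xi'=0$ when $d=1$, and put
\[
  w_\sigma(\xi,z)=(s+z)^2+|\xi'|^2-\lambda_\sigma .
\]
For real $z$ this is $\kappa_\sigma(\xi+ze)^2$. A path $\Gamma$ in $\C$ is
\emph{admissible} if the compact set
\[
  \Xi=\{\xi\in\R^d:\ w_\sigma(\xi,z)=0\text{ for some }\sigma
  \text{ and some }z\in\Gamma\}
\]
has measure zero. If $\Gamma$ starts at $0$ and $\xi\notin\Xi$, the root
$\kappa_\sigma(\xi)$ of $w_\sigma(\xi,0)$ can be continued along $\Gamma$. Its
final value is denoted $\kappa^\Gamma_\sigma(\xi)$. For large $|\xi|$ we have
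$\re w_\sigma>0$ along the path, so the continuation is the principal root.
Consequently $\kappa^\Gamma$ is a symbol.

\begin{proposition}[Transport of the dimension]\label{prop:transport}
Let $\Gamma$ be an admissible path from $0$ to $\ell\in\R$. For every family
$Z$ of bounded measurable sets,
\[
  \dim K(\ell,\kappa^\Gamma,Z)\ge\dim K(0,\kappa,Z).
\]
\end{proposition}

\begin{proof}
Let $\delta$ denote the right-hand side and let $\eta>0$. Choose a bounded open
set $B\supset\Xi$ with $m(B)<\eta$. There is $c>0$ with
$|w_\sigma(\xi,z)|\ge c\langle\xi\rangle^2$ for $\xi\notin B$ and
$z\in\Gamma$. Hence there is a radius $r>0$ such that
\[
  \Bigl|\frac{w_\sigma(\xi,z)}{w_\sigma(\xi,z_0)}-1\Bigr|\le\frac12
  \qquad(\xi\notin B,\ z_0\in\Gamma,\ |z-z_0|<r).
\]
Follow $\Gamma$ by a finite chain of such discs. On each disc define $b^z$ to
be the continued root for $\xi\notin B$, and $0$ for $\xi\in B$. The functions
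$b^z_\sigma(\xi)/\langle\xi\rangle$ are holomorphic in $z$ and uniformly
bounded. By Cauchy's estimates $Y(z,b^z,Z)$ is norm-holomorphic on each disc,
and consecutive families agree on the overlap.

For small real $z$ we have $b^z=\kappa(\cdot+ze)$ outside $B$. Therefore
Lemma~\ref{lem:rules} gives
\[
\begin{aligned}
  \dim K(z,b^z,Z)&\ge\dim K(0,\kappa,Z+ze)-2\eta\\
  &\ge\delta-2\eta-\sum_\sigma m\bigl((Z_\sigma+ze)\setminus Z_\sigma\bigr).
\end{aligned}
\]
Translation is continuous in $L^1$, so this is at least $\delta-3\eta$ on a
real interval about $0$. The length of the interval is immaterial. By
Lemmas~\ref{lem:finite} and \ref{lem:identity} the bound $\delta-3\eta$ holds
on the first disc, and then on each of the others in turn. At the end of the
path $b^\ell=\kappa^\Gamma$ outside $B$, whence
$\dim K(\ell,\kappa^\Gamma,Z)\ge\delta-5\eta$. Let $\eta\downarrow0$.
\end{proof}

\subsection{The Monodromy of the Symbol}

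For $a\in\R$ and $L,h>0$, let $\Gamma(a,L,h)$ be the polygonal path through
$a$, $a+ih$, $a+L+ih$ and $a+L$. It determines the cylinders
\begin{equation}\label{eq:cyl}
  \Sigma_\sigma=\{\xi:\ -a-L<s<-a,\ \ |\xi'|^2<\lambda_\sigma+h^2\}.
\end{equation}

\begin{lemma}[Monodromy]\label{lem:mono}
Assume that $\lambda_\sigma+h^2\ne0$ for each $\sigma$. Then $\Gamma(a,L,h)$ is
admissible. For almost every $\xi$ with $\xi+ae\notin O_\sigma$, the
continuation of $\kappa_\sigma(\xi+ae)$ along it ends at
\begin{enumerate}
\item[\textup{(a)}] $\kappa_\sigma(\xi+(a+L)e)$ if $\xi\notin\Sigma_\sigma$,
\item[\textup{(b)}] $-\kappa_\sigma(\xi+(a+L)e)$ if $\xi\in\Sigma_\sigma$ and
$\lambda_\sigma<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop $\sigma$ and use $\im w=2(s+\re z)\im z$. If $w$ vanishes on the path,
then $\xi$ lies on one of two spheres, or $s\in\{-a,-a-L\}$, or
$|\xi'|^2=\lambda+h^2$. These are null sets, and we discard them. By hypothesis
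$w>0$ at the initial point.

If $s>-a$, then $w$ moves through the upper half-plane and ends at a positive
value. If $s<-a-L$, it moves through the lower half-plane, and its root ends at
$(w-i0)^{1/2}$. If $|\xi'|^2>\lambda+h^2$, then $\re w>0$ throughout. These
three cases prove (a). In case (b), $w$ enters the lower half-plane, crosses
the negative axis once, at $z=-s+ih$, and returns to the positive axis from
above. Its root therefore changes sign.
\end{proof}

\section{The Rellich-Type Theorem}\label{s:rellich}

Throughout this section $E$ is regular. After a reflection in $y$ we may assume
$\lambda_+\ge\lambda_-$ when there are two outer media.

\subsection{Energies above the Threshold}

\begin{proposition}[Spreading of the missing frequencies]\label{prop:above}
If $\lambda_\sigma>0$ for some $\sigma$, then $\gamma_\sigma K=\{0\}$ almost
surely for that $\sigma$.
\end{proposition}

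\begin{proof}
For $t\ge0$ and each $\sigma$ put $Z^t_\sigma=O_\sigma+[0,t]e$, and let
$f(t)=\dim K(0,\kappa,Z^t)$. The function $f$ is nonincreasing, and
$f(0)=\dim K$ by Lemma~\ref{lem:restrict}(b). For $L>0$ with
$L^2<\frac12\min_\sigma|\lambda_\sigma|$ define
\[
  B_\sigma=\{\xi:\ |s|\le L,\ \ \lambda_\sigma-L^2\le|\xi'|^2\le
  \lambda_\sigma+L^2\}.
\]
This set is empty if $\lambda_\sigma<0$ or $d=1$. In all cases
$\sum_\sigma m(B_\sigma)\le CL^3$, with $C$ depending only on $d$ and the
$\lambda_\sigma$.

Take $\Gamma=\Gamma(0,L,L)$. Then
$\Sigma_\sigma\subset O_\sigma\cup B_\sigma$. By Lemma~\ref{lem:mono}(a),
$\kappa^\Gamma_\sigma=\kappa_\sigma(\cdot+Le)$ almost everywhere outside
$Z^t_\sigma\cup B_\sigma$. Proposition~\ref{prop:transport} and
Lemma~\ref{lem:rules} now give
\[
  f(t)\le\dim K(L,\kappa^\Gamma,Z^t)\le\dim K(0,\kappa,Z^t+Le)+CL^3 .
\]
By Lemma~\ref{lem:restrict}(b) the last space is unchanged if $O_\sigma$ is
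added to $Z^t_\sigma+Le$. Moreover
\[
  Z^{t+L}_\sigma\subset O_\sigma\cup(Z^t_\sigma+Le)\cup B_\sigma ,
\]
as one sees by separating the cases $s\le0$, $s\ge L$ and $0<s<L$. A second use
of Lemma~\ref{lem:rules}(b) yields
\[
  f(t)\le f(t+L)+2CL^3 .
\]
Iterating $n$ times with step $L=t/n$, we obtain $f(0)\le f(t)+2Ct^3/n^2$.
Hence $f$ is constant, and by (D2) $P_{Z^t_\sigma}\gamma_\sigma K=\{0\}$ almost
surely. If $\lambda_\sigma>0$, the sets $Z^t_\sigma$ cover $\R^d$ as $t$ runs
through $\mathbb{N}$ and $e$ through a countable dense set of directions.
\end{proof}

\subsection{Energies below the Threshold}

For a covariant subspace $\cK\subset L^2(\R^d)$ and $B\subset\R^d$ put
\[
  \cN(B)=\Ran P_B\cap\cK^\perp .
\]
This space increases with $B$. It is the orthogonal complement of $P_B\cK$ in
$\Ran P_B$, so that
\begin{equation}\label{eq:defect}
  \dim\overline{P_B\cK}=m(B)-\dim\cN(B)
\end{equation}
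for bounded $B$. The next lemma is the only place where ergodicity is used.

\begin{lemma}[Small cubes are almost filled]\label{lem:cubes}
Let $0<\dim\cK<\infty$ and $\eps>0$. There are arbitrarily small dyadic cubes
$\Lambda$ with $\dim\cN(\Lambda)\le2\eps\,m(\Lambda)$.
\end{lemma}

\begin{proof}
Write $\norm{Y}_2^2=\tau(Y^*Y)$, and let $Q$ be the projection onto $\cK$.

\emph{Step 1: the diagonal part of $Q$.} Let $\mathcal{D}_n$ be the partition
into dyadic cubes of side $2^{-n}$, and put
$Q_n=\sum_{\Lambda\in\mathcal{D}_n}P_\Lambda QP_\Lambda$. Then $0\le Q_n\le1$
and $\norm{Q_n}_2^2\le\tau(Q_n)=\tau(Q)$. For $k\ge n$ one has
$\tau(Q_nQ_k)=\tau(Q_k^2)$, and so
\[
  \norm{Q_n-Q_k}_2^2=\norm{Q_n}_2^2-\norm{Q_k}_2^2 .
\]
Thus $(Q_n)$ is a Cauchy sequence for $\norm{\cdot}_2$. This norm is weakly
lower semicontinuous on bounded sets, so a weak cluster point $Q_\infty$
satisfies $\norm{Q_n-Q_\infty}_2\to0$.

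The operator $Q_\infty$ commutes with $P_\Lambda$ for every dyadic cube. It is
therefore almost surely a Fourier multiplier. Multipliers commute with
translations, so covariance makes $Q_\infty$ invariant under the $\theta_j$. By
ergodicity $Q_\infty=q(D)$ with a non-random function $0\le q\le1$. This
function is not zero, since $\tau(P_\Lambda Q_\infty)=\tau(P_\Lambda Q)$ for
every dyadic $\Lambda$. Choose $\beta>0$ and a set $G$ of finite positive
measure on which $q\ge\beta$.

\emph{Step 2: choice of the cube.} Let $R_\Lambda$ be the projection onto
$\cN(\Lambda)$, and put $R_n=\sum_{\Lambda\in\mathcal{D}_n}R_\Lambda$. Since
$Q_nR_n=0$,
\begin{equation}\label{eq:small}
  \beta^2\sum_{\Lambda\in\mathcal{D}_n}\norm{P_GR_\Lambda}_2^2
  \le\norm{Q_\infty R_n}_2^2\le\norm{Q_\infty-Q_n}_2^2\longrightarrow0 .
\end{equation}
Consider the cubes of $\mathcal{D}_n$ with
$m(\Lambda\setminus G)\le\eps\,m(\Lambda)$. By the Lebesgue density theorem
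their total $m$-measure is at least $m(G)/2$ for large $n$. By
\eqref{eq:small}, for all large $n$ one of them also satisfies
$\norm{P_GR_\Lambda}_2^2\le\eps\,m(\Lambda)$. For that cube
\[
  \dim\cN(\Lambda)=\norm{P_GR_\Lambda}_2^2
  +\norm{P_{\Lambda\setminus G}R_\Lambda}_2^2\le2\eps\,m(\Lambda).
  \qedhere
\]
\end{proof}

\begin{proposition}[Reversal of the boundary symbol]\label{prop:below}
Let $\lambda_+<0$, and let $\lambda_-<\lambda_+$ if $X_-$ is present. Then
$\gamma_+K=\{0\}$ almost surely.
\end{proposition}

\begin{proof}
Let $\cK$ be the closure of $\gamma_+K$ in $L^2(\R^d)$. It has finite dimension
by (D1) and Lemma~\ref{lem:finite}. Let $\Lambda$ be any dyadic cube, with side
$4r$ and centre $\xi_0$, and note that $\xi_0\ne0$. If $X_-$ is present we
require $r^2<\lambda_+-\lambda_-$.

\emph{Step 1: the loop.} Choose
\[
  e=\xi_0/|\xi_0|,\qquad a=-|\xi_0|-r,\qquad L=2r,\qquad h^2=r^2-\lambda_+ .
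\]
Then the cylinder $\Sigma_-$ of \eqref{eq:cyl} is empty, and
\[
  \Sigma:=\Sigma_+=\bigl\{\xi:\ \bigl|s-|\xi_0|\bigr|<r,\ |\xi'|<r\bigr\}
  \subset\Lambda .
\]
Moreover $m(\Sigma)=c_d\,m(\Lambda)$, where $c_d>0$ depends only on $d$. Let
$\Gamma$ run along the real axis from $0$ to $a$, then along $\Gamma(a,L,h)$,
and then along the real axis back to $0$. On the real axis $w_\sigma>0$. By
Lemma~\ref{lem:mono} the loop is admissible, and
\[
  \kappa^\Gamma_+=(1-2\cdot1_\Sigma)\,\kappa_+,\qquad
  \kappa^\Gamma_-=\kappa_- .
\]
Put $K'=K(0,\kappa^\Gamma,\varnothing)$. Proposition~\ref{prop:transport} gives
\begin{equation}\label{eq:lower}
  \dim K'\ge\dim K .
\end{equation}

\emph{Step 2: Green's identity.} The form $\mathfrak{t}_{0,\kappa}$ is
Hermitian, since $\kappa$ is real. For $u\in K'$ and $v\in K$ it follows that
\[
  0=\mathfrak{t}_{0,\kappa}[u,v]-\mathfrak{t}_{0,\kappa^\Gamma}[u,v]
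  =2a_+\,(Fu,\gamma_+v)_{L^2(\R^d)},
  \qquad F=\kappa_+(D)P_\Sigma\gamma_+ .
\]
Thus $FK'\subset\cN(\Sigma)$. Since $\kappa_+>0$, the equation $Fu=0$ is
equivalent to $P_\Sigma\gamma_+u=0$, and for such $u$ the two forms coincide.
Hence $K'\cap\ker F=K\cap\ker(P_\Sigma\gamma_+)$. By (D1) and \eqref{eq:defect}
this space has dimension $\dim K-m(\Sigma)+\dim\cN(\Sigma)$. Applying (D1) to
$F$ on $K'$, we find
\begin{equation}\label{eq:upper}
  \dim K'\le\dim K-m(\Sigma)+2\dim\cN(\Sigma).
\end{equation}

\emph{Step 3: conclusion.} Since $\dim K<\infty$, \eqref{eq:lower} and
\eqref{eq:upper} give
\[
  \dim\cN(\Lambda)\ge\dim\cN(\Sigma)\ge\tfrac12c_d\,m(\Lambda)
\]
for every sufficiently small dyadic cube. If $\dim\cK>0$, this contradicts
Lemma~\ref{lem:cubes} with $\eps<c_d/4$. So $\cK=\{0\}$ almost surely.
\end{proof}

\subsection{The Theorem and Rough Surfaces}

\begin{theorem}[Rellich-type theorem]\label{thm:rellich}
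Let $E$ be regular and let $\lambda_\sigma$ be maximal. Almost surely, every
$u\in\ker(H_\omega-E)$ vanishes on $X_\sigma$. Under \textup{(U)},
$\ker(H_\omega-E)=\{0\}$ almost surely.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:above} applies if $\lambda_\sigma>0$, and
Proposition~\ref{prop:below} if $\lambda_\sigma<0$. In both cases
$\gamma_\sigma K=\{0\}$ almost surely. Now use Lemma~\ref{lem:restrict}(a).
\end{proof}

Periodic layers correspond to a space $\Omega$ with one point. For them, under
(U), no regular energy is an eigenvalue.

\begin{corollary}[Rough surfaces and interfaces]\label{cor:rough}
Let $f_\omega,\alpha_\omega:\R^d\to\R$ be jointly measurable and uniformly
bounded, satisfy \textup{(L1)}, and let $f_\omega$ be uniformly Lipschitz. Each
of the following problems almost surely has no nonzero solution in $H^1$.
\begin{enumerate}
\item[\textup{(a)}] For fixed $E\ne0$, the equation $-\Delta u=Eu$ in
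$\{y>f_\omega(x)\}$ with the boundary condition
$\partial_\nu u=\alpha_\omega u$.
\item[\textup{(b)}] For fixed $a_\pm,k_\pm>0$, the equations
$\Delta u+k_\pm^2u=0$ above and below the graph of $f_\omega$, with $u$ and
$a_\pm\partial_\nu u$ continuous across it.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) After a vertical translation, $f_\omega\le-1$. The map
$(x,y)\mapsto(x,-f_\omega(x)y)$ on $S$, extended by the identity on $X_+$, is
uniformly bi-Lipschitz. It transforms the problem into one satisfying
Assumption~\ref{ass}. By Theorem~\ref{thm:rellich}, almost surely every
solution vanishes for $y>0$, and then everywhere by analyticity.

(b) Take for $S$ a slab containing the graph. By Theorem~\ref{thm:rellich} and
analyticity, almost surely every solution vanishes on one side of the graph. It
then solves the Helmholtz equation of the other side weakly on all of
$\R^{d+1}$, and so it is zero.
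\end{proof}

\begin{remark}[Variational uniqueness]
In case (a) with $E>0$, the space $K$ is the null space of the variational
scattering problem posed in a strip as in \cite{CM}. By
Proposition~\ref{prop:above} its elements extend by zero to $H^1$ solutions.
Hence $K=\{0\}$ almost surely. The choice $\alpha_\omega=0$ is the sound-hard
surface.
\end{remark}

\section{The Density of Surface States}\label{s:ids}

It remains to pass from eigenspaces to counting functions, first for ergodic
layers and then, by compactness, for arbitrary potentials.

\subsection{Ergodic Layers}

We call a medium on $\R^{d+1}$ \emph{symmetric} if $\alpha_\omega=0$ and the
form and the density $\rho_\omega$ are invariant under $y\mapsto-1-y$.

\begin{theorem}[Continuity]\label{thm:ids}
The function \eqref{eq:N} is finite on $(-\infty,E_*)$. Under \textup{(U)} it
is continuous at every regular $E<E_*$, and at every $E<E_*$ if there is a wall
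or the medium is symmetric.
\end{theorem}

\begin{proof}
Multiplication by $\rho^{1/2}$ identifies $L^2(X,\rho)$ with $L^2(X)$. Then
$N(E)$ is the dimension of $\Ran1_{(-\infty,E]}(H)$. Every $u$ in this space
satisfies
\[
  \mathfrak{t}_{0,0}[u|_S,u|_S]
  +\sum_\sigma a_\sigma\int_{X_\sigma}
  \bigl(|\nabla u|^2-\lambda_\sigma|u|^2\bigr)\le0 ,
\]
and $\lambda_\sigma<0$ for $E<E_*$. Let $\Pi$ be the projection attached to
\eqref{eq:garding} for $z=0$ and $b=0$. If $\Pi(u|_S)=0$, the inequality forces
$u=0$. Hence $N(E)\le\tau(\Pi)<\infty$ by (D1).

By normality of the trace, $N$ is right-continuous and its jump at $E$ is
$\dim\ker(H-E)$. At a regular energy the jump vanishes by
Theorem~\ref{thm:rellich}. With a wall every $E<E_*$ is regular. In a symmetric
medium, the even and odd parts of an eigenfunction solve the problems on
$\{y>-\frac12\}$ with a Neumann and a Dirichlet wall. Almost surely both parts
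vanish on $X_+$, and (U) finishes the proof.
\end{proof}

\begin{remark}[Equal outer media]
If $\lambda_+=\lambda_-<0$, the loop of Proposition~\ref{prop:below} reverses
both symbols on the same cylinder. The perturbation then acts on a space of
dimension $2m(\Sigma)$, and the count \eqref{eq:upper} gives a contradiction
only if the pairs of traces fill more than half of it. They fail to do so if
the two traces are related by a Fourier multiplier. Without symmetry we cannot
rule this out.
\end{remark}

\begin{problem}\label{prob}
Under \textup{(U)}, is $N$ continuous at the energies with
$\lambda_+=\lambda_-<0$?
\end{problem}

\subsection{Arbitrary Potentials}\label{ss:det}

We give $\mathcal{W}_M$ the weak-$*$ topology of $L^\infty$. It is then a
compact metrizable space on which $\Z^d$ acts by homeomorphisms. For real
$\varphi\in C_c^\infty((-\infty,0))$ the function
\[
  F_\varphi(V)=\tr\bigl(\chi\,\varphi(H_V)^2\chi\bigr)
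\]
is continuous on $\mathcal{W}_M$ by Lemma~\ref{lem:app}.

\begin{proof}[Proof of Main Theorem~\ref{m:3}]
Suppose the assertion false. Then there are $\eta>0$ and sequences
$\eps_n\to0$, $L_n\to\infty$, $E_n\to E\in J$ and $V_n\in\mathcal{W}_M$ along
which the normalized trace is at least $\eta$. Let $\mu_n$ be the average of
the point masses at the translates $V_n(\cdot+j,\cdot)$,
$j\in\{0,\dots,L_n-1\}^d$. A subsequence converges weakly to a probability
measure $\mu$, which is invariant because $L_n\to\infty$.

If $\varphi=1$ near $E$, then $\int F_\varphi\,d\mu_n\ge\eta$ for large $n$.
Therefore $\int F_\varphi\,d\mu\ge\eta$. Letting $\varphi$ decrease to
$1_{\{E\}}$, we obtain by dominated convergence
\[
  \int\tr\bigl(\chi\,1_{\{E\}}(H_V)\,\chi\bigr)\,d\mu(V)\ge\eta .
\]
The integral is then positive for some ergodic component of $\mu$. With that
measure, $\mathcal{W}_M$ is a probability space as in Assumption~\ref{ass}, and
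its function $N$ jumps at $E<0$. This contradicts Theorem~\ref{thm:ids}.
\end{proof}

\appendix

\section{Continuity of Local Traces}\label{app}

The following fact is standard. We prove it because we need it for weak-$*$
convergence of the potentials and for a cell which is unbounded in $y$.

\begin{lemma}\label{lem:app}
For real $\varphi\in C_c^\infty((-\infty,0))$, the map
$V\mapsto\varphi(H_V)\chi$ is continuous from $\mathcal{W}_M$ to the
Hilbert--Schmidt operators.
\end{lemma}

\begin{proof}
Extend $V$ evenly across the wall. The half-space operator is the restriction
of the operator on $\R^{d+1}$ to even or to odd functions, so we may work on
$\R^{d+1}$. Let $\zeta_n$, $n\in\Z$, be the indicator of the cube
$[0,1)^d\times[n,n+1)$. All constants below are independent of $n$ and $V$.

\emph{A trace norm bound.} The kernel of $e^{-H_V}$ is bounded by $e^M$ times
the free heat kernel. Let $\psi$ be the weight $(1+\text{distance to the
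cube})^{d+1}$. Then $e^{-H_V}\psi^{-1}$ and $\psi e^{-H_V}\zeta_n$ have bounded
Hilbert--Schmidt norms. Their product is $e^{-2H_V}\zeta_n$, so the trace norm
of $\varphi(H_V)\zeta_n$ is bounded.

\emph{Decay in $n$.} Choose $c>M$ with
$\operatorname{supp}\varphi\subset(-c,0)$. There is a Schwartz function $g$
such that
\[
  \varphi(H_V)=\int_\R g(t)\cos\bigl(t\sqrt{H_V+c}\,\bigr)\,dt .
\]
By finite speed of propagation, $\cos(t\sqrt{H_V+c})\,\zeta_n$ does not depend
on $V$ for $|t|<|n|-3$. Since $\varphi(H_0)=0$, we obtain
$\norm{\varphi(H_V)\zeta_n}\le C\langle n\rangle^{-2}$.

\emph{Continuity for fixed $n$.} Let $V_k\to V$ in $\mathcal{W}_M$. For
$u\in L^2$, the functions $(V_k-V)u$ tend to zero weakly in $L^2$ and have
uniformly small tails. They therefore tend to zero in $H^{-1}$. By the
resolvent identity the resolvents converge strongly, and so
$R_k=\varphi(H_{V_k})-\varphi(H_V)\to0$ strongly. The $R_k$ are uniformly
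bounded from $L^2$ to $H^1$, so the operators $\zeta_nR_k$ map the unit ball
into one compact set $\mathcal{C}$. Hence
\[
  \norm{R_k\zeta_n}^2=\norm{R_k\zeta_nR_k}
  \le\sup_{v\in\mathcal{C}}\norm{R_kv}\longrightarrow0 .
\]

The squared Hilbert--Schmidt norm is at most the product of the operator norm
and the trace norm. Thus
$\norm{R_k\chi}_{\mathrm{HS}}^2\le C\sum_n\norm{R_k\zeta_n}$, which tends to
zero by dominated convergence.
\end{proof}

\end{document}
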